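\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\sH}{\mathsf H}
\newcommand{\KL}{\mathsf D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\bz}{\bm z}
\newcommand{\bA}{\bm A}
\newcommand{\bD}{\bm D}
\newcommand{\bH}{\bm H}
\newcommand{\bR}{\bm R}
\newcommand{\bW}{\bm W}
\newcommand{\De}{\bm\Delta}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\Ta}{T_{\mathrm{ad}}}
\newcommand{\Tn}{T_{\mathrm{na}}}
\allowdisplaybreaks

\begin{document}
\title{Configuring Intelligent Reflecting Surface with the Fewest Samples: The Minimax Cost of Blind Beamforming}
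\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many samples of the received signal power are needed to configure an intelligent reflecting surface (IRS) without channel information. Let the IRS have $N$ elements with $K\ge3$ phase shifts each, let the optimal signal-to-noise ratio (SNR) be at least $\gamma(N+1)$, and let the goal be a fraction $\eta=1-\epsilon$ of the optimum. For $M=\eta(N+1)\ge2$, the minimax number of samples is of order $M+M/(\gamma\epsilon^2)+(\log M+\epsilon^{-2})/\gamma^2$ if sampling may be adaptive, and of order $M+M/(\gamma\epsilon^2)+M/(\gamma^2\epsilon^2)$ otherwise. The constants are absolute, nothing else is assumed about the channels, and both rates are attained by polynomial-time methods. In particular, the quadratic SNR boost that the conditional sample mean method guarantees with $N^2(\log N)^3$ samples costs only $\Theta(N)$ samples. Moreover, we determine the nonadaptive cost for $K=2$, which obeys a different law.
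\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{raining} time is the price of blind beamforming. A controller that knows nothing about the channels of an intelligent reflecting surface (IRS) must try configurations, read the received power, and infer a good configuration from the readings \cite{rfocus,ren}. Ren \emph{et al.} \cite[Theorem~2]{ren} showed that, for $N$ reflective elements with $K\ge3$ phase shifts each, the conditional sample mean (CSM) method gives a signal-to-noise ratio (SNR) boost of order $N^2$ from $T=\Omega(N^2(\log N)^3)$ random samples. This work finds the optimal number of samples, up to an absolute constant, for every noise level and every target from twice the trivial guarantee up to the optimum.

The guarantee of \cite{ren} leaves three matters open:
\begin{enumerate}
\item[i.] There is no lower bound on $T$, so the best possible training time is unknown.
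\item[ii.] The hidden constant depends on the noise power, on the weakest channel, and on how close the channel phases are to a rounding boundary.
\item[iii.] The samples are independent, so the value of choosing them adaptively is unknown.
\end{enumerate}

Later work extends CSM to multiple surfaces \cite{multi}, to coverage enhancement \cite{coverage}, and to non-line-of-sight links \cite{adaptive}; the single-link guarantee used in \cite{coverage} is still that of \cite{ren}. The recent gradient bandit method \cite{gradient} samples adaptively and is proved to approach stationarity. Other methods fit a channel model to the readings \cite{yan,wang}. For distributed arrays with continuous phases and noiseless feedback, \cite{mudumbai} finds a linear convergence time using an approximate model. We are not aware of matching upper and lower bounds in this literature.

The closest results come from phase retrieval. PhaseLift \cite{phaselift} recovers a vector from a linear number of Gaussian intensity measurements \cite{candesli}. This extends to measurements of constant modulus if the vector has no dominant entry \cite{kl,ks}. Thus a linear rate is to be expected at high SNR for flat channels, although flatness excludes a dominant direct path. Bandit phase retrieval \cite{lh,huang,ridge} studies adaptive queries from the $d$-dimensional unit ball under additive Gaussian noise. Those works show that adaptivity helps and that a first good action costs $d^2$ queries up to logarithmic factors. Their algorithms need amplitude control, which an IRS lacks, and their upper and lower bounds leave the logarithms undetermined.

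The contributions of this work are as follows, with $M$, $\gamma$, and $\epsilon$ as in the abstract:
\begin{itemize}
\item For $K\ge3$, the minimax costs of nonadaptive and adaptive blind beamforming are
\begin{align}
\Tn&\asymp M+\frac{M}{\gamma\epsilon^2}+\frac{M}{\gamma^2\epsilon^2},\label{eq:na}\\
\Ta&\asymp M+\frac{M}{\gamma\epsilon^2}+\frac{\log M+\epsilon^{-2}}{\gamma^2}.\label{eq:ad}
\end{align}
\item The logarithm in \eqref{eq:ad} is necessary. We prove this by showing that no adaptive scheme can raise its expected SNR faster than exponentially.
\item Both rates are attained by semidefinite programming, with no flatness assumption. In the setting of \cite{ren}, $O(N)$ of the same random samples give a fraction $1-O(N^{-1/2})$ of the optimal boost.
\item For $K=2$, the law \eqref{eq:na} is false, and we find the correct one. We do not determine the adaptive cost for $K=2$.
\end{itemize}

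Section~\ref{sec:model} sets up the problem. Section~\ref{sec:blind} gives the converse and the nonadaptive method, and Section~\ref{sec:enh} gives its adaptive enhancement. Section~\ref{sec:bin} treats binary phase shifts, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

Vectors and matrices are in bold, and $(\cdot)^\sH$ is the conjugate transpose. The Euclidean, Frobenius, operator, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_{\mathrm{op}}$, and $\|\cdot\|_*$. The Kullback--Leibler divergence is $\KL(\cdot\|\cdot)$, and logarithms are natural. We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. In particular, $C$ does not depend on $K$.

\section{System Model}
\label{sec:model}

We use the model of \cite{ren}. With the background channel $h_0$, the reflected channels $h_1,\ldots,h_N$, and phase shifts $\theta_n$ that are multiples of $2\pi/K$, the received signal is
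\[
Y=\Big(h_0+\sum_{n=1}^Nh_ne^{j\theta_n}\Big)X+Z .
\]
The training signal has constant power $|X|^2=P$, and $Z\sim\mathcal{CN}(0,\sigma^2)$ is independent across samples. The channels are fixed but arbitrary complex numbers.

Put $d=N+1$ and $\ba=(\sqrt P/\sigma)(h_0,\ldots,h_N)^{\mathsf T}$. Let $\mathcal X\subset\mathbb C^d$ be the set of vectors whose entries are $K$th roots of unity. For $\bx=(1,e^{-j\theta_1},\ldots,e^{-j\theta_N})^{\mathsf T}$, the SNR equals
\[
s(\bx)=|\bx^\sH\ba|^2 .
\]
A common rotation of the entries does not change $s$, so every $\bx\in\mathcal X$ can be realized. The SNR boost of \cite{ren} is $s(\bx)/|a_0|^2$. A \emph{sample} at $\bx$ is $y=|Y|^2/\sigma^2$. Its law $\mathsf P_s$ depends only on $s=s(\bx)$, and has mean $1+s$ and variance $1+2s$. To \emph{estimate} $s(\bx)$ means to average samples at $\bx$ and subtract $1$.

Let $s^\star=\max_{\bx\in\mathcal X}s(\bx)$ and $S=\|\ba\|_1$. Rounding each term of $\bx^\sH\ba$ toward a uniformly random common direction shows that
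\begin{equation}\label{eq:basic}
\frac{4S^2}{\pi^2}\le\Big(\frac{\sin(\pi/K)}{\pi/K}\Big)^2S^2\le s^\star\le S^2\le d\|\ba\|^2 .
\end{equation}

A \emph{scheme} takes at most $T$ samples and then outputs $\hat\bx\in\mathcal X$. It may be randomized. It is \emph{nonadaptive} if the sampled configurations do not depend on the readings. Given $\gamma>0$ and $\eta\in(0,1)$, we require
\begin{equation}\label{eq:goal}
\E[s(\hat\bx)]\ge\eta s^\star\quad\text{for every $\ba$ with }s^\star\ge\gamma d .
\end{equation}
The scheme knows $N$, $K$, $\sigma^2$, $\gamma$, and $\eta$. Let $\Ta$ be the least $T$ for which some scheme satisfies \eqref{eq:goal}, and let $\Tn$ be the least $T$ for a nonadaptive scheme. Throughout,
\[
M=\eta d,\qquad\epsilon=1-\eta .
\]
A uniformly random $\bx$ has mean SNR $\|\ba\|^2\ge s^\star/d\ge\gamma$. Hence $\gamma$ is the SNR guaranteed without training, and $M$ is the required gain over it. No samples are needed if $M\le1$.

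\section{Blind Beamforming}
\label{sec:blind}

We first limit what any scheme can do under Rayleigh fading.

\begin{proposition}\label{prop:gauss}
Let $\ba\sim\mathcal{CN}(\bm0,\frac\lambda d\bm I)$ and $K\ge2$. Every scheme with $T$ samples satisfies $\E[s(\hat\bx)]\le\lambda(1+\sqrt\psi)^2$, where
\[
\psi=\min\big\{T,\;22\lambda T,\;e^{174\lambda^2T}-1\big\}.
\]
For a nonadaptive scheme, the bound also holds with $\psi=2\lambda^2T$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

\begin{theorem}[Converse]\label{thm:conv}
Let $K\ge3$ and $M\ge2$, or let $K=2$ and $M\ge4$. Then $\Tn$ and $\Ta$ are at least an absolute constant times the right-hand sides of \eqref{eq:na} and \eqref{eq:ad}, respectively.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{remark}
The exponential bound is the delicate one. The information in a sample involves a fourth moment of the posterior, which the information gathered so far does not control. We therefore reveal a channel coordinate whenever its posterior density is unusually large at the true value, and show that this disclosure is free in a suitable potential. The step resembles the density-restoring partitions of \cite{gpw}. A related growth bound for matrix--vector queries is proved in \cite{ser} by a different method.
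\end{remark}

\begin{remark}
The proof of the exponential bound uses only that the queries are unit vectors after scaling and that $\KL(\mathsf P_s\|\mathsf P_{s'})\le(s-s')^2$. It thus applies to bandit phase retrieval with additive Gaussian noise and a complex Gaussian parameter. Taking $\lambda=1/d$ shows that a constant fraction of the optimal reward costs $\Omega(d^2\log d)$ queries there. Exponential growth is the rate that \cite{ridge} conjectures to be optimal for the quadratic link.
\end{remark}

\subsection{Proposed Lifted Power Fitting (LPF) Method}

Assume $K\ge3$. The method takes a \emph{reference} $\bu\in\mathcal X\cup\{\bm0\}$ and a codebook $\bx_1,\ldots,\bx_m$ of independent words. If $\bu=\bm0$, each word is uniform on $\mathcal X$, as in \cite{ren}. If $\bu\in\mathcal X$, a fair coin decides whether the word is uniform or \emph{biased}. In a biased word, each entry independently equals $u_n$ with probability $1/2$ and is uniform otherwise.

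Let $\hat s_t$ be the estimate of $s(\bx_t)$ from $r$ samples, and define
\[
L(\bA)=\frac1m\sum_{t=1}^m\big|\hat s_t-\bx_t^\sH\bA\bx_t\big|,\quad \bW=(\bm I+\bu\bu^\sH)^{1/2}.
\]
Minimizing $L$ over $\bA\succeq0$ is the $\ell_1$ form of PhaseLift \cite{candesli}. The obstacle is that words of constant modulus see the diagonal of $\bA$ only through its trace. Algorithm~\ref{alg:lpf} overcomes it by guessing the strongest path $i$ and its share $\rho$ of the total power.

\begin{algorithm}[t]
\caption{Lifted Power Fitting (LPF)}\label{alg:lpf}
\begin{algorithmic}[1]
\State \textbf{input:} $\bu$, codebook, repetitions $r$, grid step $\tau$;
\State sample each word $r$ times and compute $\hat s_t$;
\For{each index $i$ and $\rho\in\{0,\tau,2\tau,\ldots\}\cap[0,1]$}
\State minimize $L(\bA)+|A_{ii}-\rho\tr\bA|$ over $\bA\succeq0$, to additive accuracy $r^{-1/2}$;
\State take the top eigenvalue $\lambda_1$ and a unit top eigenvector $\bv$ of $\bW\bA\bW$, and set $\bb_{i\rho}=\sqrt{\lambda_1}\bW^{-1}\bv$;
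\EndFor
\State let $\bb$ be the candidate $\bb_{i\rho}$ with the least $L(\bb\bb^\sH)$;
\State \textbf{output:} $\hat\bx\in\arg\max_{\bx\in\mathcal X}|\bx^\sH\bb|$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:lpf}
Let $K\ge3$, $d\ge2$, and $m=C_1d$ for a large absolute constant $C_1$. With probability at least $1-e^{-d}$, the codebook is such that, for all $\ba\ne\bm0$, $r\ge1$, and $\tau\in(0,1]$,
\begin{equation}\label{eq:lpf}
1-\frac{\E[s(\hat\bx)]}{s^\star}\lesssim\Big(1+\frac1G\Big)\sqrt{\frac{d}{rs^\star}}+\tau\sqrt d ,
\end{equation}
where $G^2=\|\ba\|^2+|\bu^\sH\ba|^2$ and the expectation is over the noise.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:lpf}.
\end{IEEEproof}

This already strengthens \cite[Theorem~2]{ren} on the same data.

\begin{corollary}\label{cor}
Let $K\ge3$, fix $P/\sigma^2$, and suppose that $\frac1N\sum_{n=1}^N|h_n|$ is bounded below by a positive constant. From $T=C_1(N+1)$ independent uniform samples, LPF attains in expectation a fraction $1-O(N^{-1/2})$ of the optimal SNR boost. For fixed $h_0\ne0$, this boost is $\Omega(N^2)$.
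\end{corollary}
\begin{IEEEproof}
By \eqref{eq:basic}, $s^\star=\Omega(N^2)$ and $\|\ba\|^2=\Omega(N)$. Apply \eqref{eq:lpf} with $\bu=\bm0$, $r=1$, and $\tau=1/d$. A bad codebook costs at most a further $e^{-d}$.
\end{IEEEproof}

From now on we use stored codebooks that satisfy \eqref{eq:lpf}. Two per dimension suffice, because the codebook for $\bu\in\mathcal X$ can be taken as the entrywise product of $\bu$ with the one for the all-ones vector $\bm1$. LPF solves $O(d/\tau)$ semidefinite programs, and its last step has an efficient exact solution \cite{linear}. All our choices have $1/\tau\lesssim\sqrt d/\epsilon$, so the computation is polynomial in $N$, $1/\epsilon$, and $T$.

\subsection{Random Grouping}

When $M\ll N$, we tie elements together, as is done for channel estimation in \cite{yang,you}. Given $\bu\in\mathcal X$ and an integer $1\le B\le d$, divide the $d$ indices into $B$ blocks of size at most $2d/B$. Split every block into two parts, possibly empty, by independent fair coins. For each of the $2B$ parts $\mathcal Q$, let
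\[
a'_{\mathcal Q}=\sum_{n\in\mathcal Q}\bar u_na_n .
\]
Setting $x_n=u_nx'_{\mathcal Q}$ for $n\in\mathcal Q$ gives $\bx^\sH\ba=(\bx')^\sH\ba'$. The IRS therefore simulates a problem of dimension $2B$, in which $\bx'=\bm1$ corresponds to $\bu$. We call this \emph{grouping around $\bu$}, and write $s^\star_B$ for the optimal SNR of the grouped problem.

\begin{lemma}\label{lem:group}
For $K\ge2$, we have $s^\star_B\ge Bs^\star/(60d)$ with probability at least $1/12$.
\end{lemma}
\begin{IEEEproof}
Let $\ba_k$ be the restriction of $\ba$ to block $k$, and let $U_k$ be the modulus of the difference of its two parts' coefficients. Then $U=\sum_kU_k\le\|\ba'\|_1$. Since $U_k$ is the modulus of a Rademacher sum, $\E U_k^2=\|\ba_k\|^2$ and $\E U_k^4\le3\|\ba_k\|^4$. H\"older's inequality gives $\E U_k\ge\|\ba_k\|/\sqrt3$. Hence $\E U\ge S\sqrt{B/(6d)}$ and $\E U^2\le(\sum_k\|\ba_k\|)^2\le3(\E U)^2$. By the Paley--Zygmund inequality, $U\ge\E U/2$ with probability at least $1/12$. Now apply \eqref{eq:basic}.
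\end{IEEEproof}

\begin{theorem}\label{thm:na}
For $K\ge3$, $M\ge2$, and every $\gamma>0$, the nonadaptive cost is given by \eqref{eq:na}.
\end{theorem}
\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:conv}. For the upper bound, run LPF with $\bu=\bm0$, so that $G^2\ge\gamma$. Take $r=\lceil C(\gamma^{-1}+\gamma^{-2})/\epsilon^2\rceil$ and $\tau=\epsilon/\sqrt{Cd}$ with $C$ large. By \eqref{eq:lpf}, this satisfies \eqref{eq:goal} with $O(d+d(\gamma^{-1}+\gamma^{-2})/\epsilon^2)$ samples. That is enough when $M>d/1440$.

Otherwise, group around $\bm1$ with $B=\lceil1440M\rceil$. Run the scheme just described in dimension $2B$, with target fraction $1/2$ and with $\gamma/120$ in place of $\gamma$. On the event of Lemma~\ref{lem:group}, $s^\star_B\ge(\gamma/120)\cdot2B$. Therefore
\[
\E[s(\hat\bx)]\ge\frac1{12}\cdot\frac12\cdot\frac{Bs^\star}{60d}\ge\eta s^\star ,
\]
and the cost is $O(M(1+\gamma^{-1}+\gamma^{-2}))$.
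\end{IEEEproof}

\section{Enhanced Lifted Power Fitting Method}
\label{sec:enh}

The factor $1+1/G$ in \eqref{eq:lpf} is the penalty for sampling below the noise floor, and a strong reference removes it. Following the two-stage plan of \cite{lh,huang,ridge}, Algorithm~\ref{alg:elpf} first searches for such a reference. Each round groups the IRS at a resolution matched to the current SNR. The round costs $O(\gamma^{-2})$ samples and, until the reference is strong, quadruples the SNR with constant probability. Below, $C_0$ is a large absolute constant.

\begin{algorithm}[t]
\caption{Enhanced LPF, for $\gamma\le1$}\label{alg:elpf}
\begin{algorithmic}[1]
\State \textbf{input:} $\gamma$, $\epsilon$; set $n_0=\lceil C_0/\gamma^2\rceil$ and $\bu=\bm1$;
\For{$\lceil200\log d\rceil$ rounds}
\State obtain an estimate $\hat s$ of $s(\bu)$ from $n_0$ samples;
\State set $B=\min\{\lceil1000\max\{\hat s,\gamma\}/\gamma\rceil,\,d,\,\lceil1/\gamma\rceil\}$;
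\State group around $\bu$ with $B$ blocks;
\State run LPF on the grouped problem with reference $\bm1$, $r=\lceil n_0/B\rceil$, and $\tau=(C_0B)^{-1/2}$, obtaining $\bu'\in\mathcal X$;
\State estimate $s(\bu)$ and $s(\bu')$ from $n_0$ fresh samples each;
\State if the second estimate exceeds twice the first, set $\bu=\bu'$;
\EndFor
\State \textbf{output:} the result of LPF on the full IRS with reference $\bu$, $r=\lceil C_0(\frac1\gamma+\frac1{\gamma^2d})/\epsilon^2\rceil$, and $\tau=\epsilon/\sqrt{C_0d}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ad}
For $K\ge3$, $M\ge2$, and every $\gamma>0$, the adaptive cost is given by \eqref{eq:ad}.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ad}.
\end{IEEEproof}

Table~\ref{tab} specializes the two laws to $\eta=1/2$. Adaptivity changes the order of the cost exactly when $\gamma\to0$, that is, when an untrained IRS may leave the signal far below the noise.

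\begin{table}[t]
\centering
\caption{Order of the Cost of Half the Optimal SNR, for $K\ge3$ and $\Gamma=\gamma d$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
Regime & Adaptive & Nonadaptive\\\hline\hline
$\Gamma\ge N$ & $N$ & $N$\\\hline
$\log N\le\Gamma\le N$ & $N^2/\Gamma$ & $N^3/\Gamma^2$\\\hline
$\Gamma\le\log N$ & $N^2\log N/\Gamma^2$ & $N^3/\Gamma^2$\\\hline
\end{tabular}
\end{table}

\begin{remark}
The setting of Corollary~\ref{cor} has $\gamma=\Omega(N)$. Whenever $\gamma\ge1$, Theorems~\ref{thm:na} and~\ref{thm:ad} show that the best fraction of $s^\star$ that $1\le T\le N$ samples can guarantee is $\Theta(T/N)$. When the optimal boost is of order $N^2$, this is a boost of order $NT$. Random-max sampling gives only $O(N\log T)$ \cite[Theorem~1]{ren}.
\end{remark}

\section{Binary Phase Shifts}
\label{sec:bin}

It is observed in \cite{ren} that CSM fails for $K=2$ when the reflected channels are in quadrature with the background channel. The remedy there uses complex received symbols. With power readings alone, such channels are harder for every nonadaptive scheme.

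\begin{theorem}\label{thm:bin}
For $K=2$, $M\ge4$, and every $\gamma>0$,
\[
\Tn\asymp M+\frac{M^2}{\gamma\epsilon^2}+\frac{M}{\gamma^2\epsilon^2}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bin}.
\end{IEEEproof}

In the setting of Corollary~\ref{cor}, any fixed fraction of the optimal boost thus costs $O(N)$ power samples for $K=2$ as well. This compares with $N^2\log N$ complex samples in \cite[Theorem~3]{ren}. We make no efficiency claim for the estimator used in this proof.

\section{Conclusion}
\label{sec:conc}

For three or more phase shifts, this paper characterizes the sample cost of blind beamforming up to absolute constants, with and without adaptivity. The cost is linear in $N$ at high SNR. At low SNR, adaptivity reduces the dependence on $N$ at a fixed optimal SNR from $N^3$ to $N^2\log N$, and no further. The results are theoretical: the constants are not optimized, and LPF needs much more computation than CSM. The adaptive cost for binary phase shifts remains open.

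\appendices

\section{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}

We first bound the information in one sample.

\begin{lemma}\label{lem:kl}
$\KL(\mathsf P_s\|\mathsf P_{s'})\le\min\{(\sqrt s-\sqrt{s'})^2,\,(s-s')^2\}$.
\end{lemma}
\begin{IEEEproof}
The first bound is data processing from $\mathcal{CN}(\sqrt s,1)$ and $\mathcal{CN}(\sqrt{s'},1)$.

For the second, $\mathsf P_s$ has Laplace transform $(1+z)^{-1}e^{-sz/(1+z)}$. So $\mathsf P_{s+\delta}$ arises from $\mathsf P_\delta$ by adding an independent sum of $\mathrm{Poisson}(s)$ many unit exponentials. By data processing, it suffices to compare $\mathsf P_\delta$ with $\mathsf P_0$. Their density ratio is $e^{-\delta}F(\delta y)$, where $F(z)=\sum_kz^k/(k!)^2$ satisfies $1+z\le F(z)\le e^z$. Hence
\begin{align*}
\KL(\mathsf P_\delta\|\mathsf P_0)&\le-\delta+\delta(1+\delta)=\delta^2,\\
\KL(\mathsf P_0\|\mathsf P_\delta)&\le\delta-\E_{\mathsf P_0}[\delta y-\delta^2y^2/2]=\delta^2 .
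\end{align*}
\end{IEEEproof}

Condition on the private randomness of the scheme. Write $\ba=\sqrt{\lambda/d}\,\bm\xi$ with $\bm\xi\sim\mathcal{CN}(\bm0,\bm I)$. Then $s(\bx)=\lambda|\bv^\sH\bm\xi|^2$ for the unit vector $\bv=\bx/\sqrt d$.

\subsection{The Bound with $\psi=T$}
Give the scheme the exact values $\bv^\sH\bm\xi$, from which it can simulate its samples. Orthonormalize the $T$ sampled directions and the output direction in order. Each new coordinate of $\bm\xi$ is $\mathcal{CN}(0,1)$ given the past. Thus $\E[s(\hat\bx)]\le\lambda(T+1)$.

\subsection{A Potential Function}
We reveal side information for the analysis only. At any moment, let $\mathcal F$ be everything observed or revealed so far. It will determine a subspace $\mathcal V$, initially $\{\bm0\}$, and the projection $\bm\mu$ of $\bm\xi$ onto $\mathcal V$. Let $J$ be the divergence of the law of $\bm\xi-\bm\mu$ given $\mathcal F$ from the standard complex Gaussian law on $\mathcal V^\perp$. Define
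\[
\Psi=\|\bm\mu\|^2+2J ,
\]
and let $\Psi_t$ be its value after $t$ samples, so $\Psi_0=0$.

Let $\bv$ be an $\mathcal F$-measurable unit vector. If $\bv\notin\mathcal V$, let $\bm e$ be the unit vector along its projection onto $\mathcal V^\perp$, and put $w=\bm e^\sH\bm\xi$. If $\bv\in\mathcal V$, put $w=0$. In both cases $|\bv^\sH\bm\xi|^2\le\|\bm\mu\|^2+|w|^2$.

The Donsker--Varadhan inequality gives, for $0<\kappa<1$,
\[
\kappa\E[|w|^2\mid\mathcal F]\le J-\log(1-\kappa)\le J+\frac\kappa{1-\kappa}.
\]
Optimizing $\kappa$ yields $\E[|w|^2\mid\mathcal F]\le(1+\sqrt J)^2$. Applying this to the output direction and using Jensen's inequality,
\begin{equation}\label{eq:out}
\E[s(\hat\bx)]\le\lambda\big(1+\sqrt{\E\Psi_T}\big)^2 .
\end{equation}

For a nonadaptive scheme, reveal nothing. Then $\E J$ is the mutual information between $\bm\xi$ and the samples. By Lemma~\ref{lem:kl}, it is at most $\sum_t\E[s(\bx_t)^2]=2\lambda^2T$. The argument for \eqref{eq:out} applies with $J$ in place of $\Psi$, which proves the nonadaptive claim.

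\subsection{The Disclosure Step}
Consider a general scheme that is about to sample in direction $\bv$. If $\bv\in\mathcal V$, we reveal nothing, and the sample does not change $\Psi$. Otherwise, let $q$ be the density of $w$ given $\mathcal F$, let $\phi(w)=e^{-|w|^2}/\pi$, and set
\[
\mathcal A=\big\{w:\;q(w)>e^{1+|w|^2/2}\phi(w)\big\},\qquad p=\int_{\mathcal A}q .
\]
Reveal whether $w\in\mathcal A$. If so, also reveal $w$ and add $\bm e$ to $\mathcal V$.

We claim that this does not increase $\Psi$ in expectation. By the chain rule, $J=\int q\,(\log(q/\phi)+J_w)$, where $J_w$ is the divergence of the remaining coordinates given $w$. The new divergence $J'$ is $J_w$ if $w\in\mathcal A$. Otherwise it is
\[
\int_{\mathcal A^c}\frac q{1-p}\Big(\log\frac q{(1-p)\phi}+J_w\Big).
\]
Since $-(1-p)\log(1-p)\le p$, we get
\[
\E[J'\mid\mathcal F]\le J-\int_{\mathcal A}q\log\frac q\phi+p\le J-\frac12\int_{\mathcal A}q|w|^2 .
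\]
Meanwhile $\|\bm\mu\|^2$ grows by $\int_{\mathcal A}q|w|^2$ in expectation. The claim follows.

\subsection{The Sampling Step}
The sample leaves $\mathcal V$ and $\bm\mu$ unchanged. It raises $J$ in expectation by its conditional mutual information $I$ with $\bm\xi$. If $w$ was revealed, then $I=0$. Otherwise, $I$ is at most the conditional mean of $\KL(\mathsf P_s\|\mathsf P_{s^\circ})$, where $s=\lambda|\bv^\sH\bm\xi|^2$ and $s^\circ=\lambda|\bv^\sH\bm\mu|^2$. Lemma~\ref{lem:kl} bounds this divergence by
\[
\min\big\{\lambda|w|^2,\;\lambda^2(8\|\bm\mu\|^2|w|^2+2|w|^4)\big\}.
\]
On $\mathcal A^c$ we have $q\le(e/\pi)e^{-|w|^2/2}$, so
\[
\int_{\mathcal A^c}q|w|^2\le4e,\qquad\int_{\mathcal A^c}q|w|^4\le16e .
\]
Combining the two steps gives
\[
\E\Psi_t\le\E\Psi_{t-1}+\min\big\{8e\lambda,\;64e\lambda^2(1+\E\Psi_{t-1})\big\}.
\]
Hence $\E\Psi_T\le\min\{22\lambda T,\,e^{174\lambda^2T}-1\}$, and \eqref{eq:out} completes the proof.

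\section{Proof of Theorem~\ref{thm:conv}}
\label{app:conv}

Consider a scheme that satisfies \eqref{eq:goal} with $T$ samples.

\subsection{Dependence on $M$}
Draw $\ba$ as in Proposition~\ref{prop:gauss} with $\lambda=100\gamma$. Then $(\E S)^2=\pi\lambda d/4$. By \eqref{eq:basic}, $\E s^\star\ge0.53\lambda d$ for $K\ge3$, and $\E s^\star\ge0.31\lambda d$ for $K=2$. Averaging \eqref{eq:goal} gives $\E[s(\hat\bx)]\ge\eta(\E s^\star-\gamma d)$. So $\E[s(\hat\bx)]/\lambda$ is at least $0.52M$ or $0.3M$, respectively.

In both cases this is at least $1.04$, so Proposition~\ref{prop:gauss} forces $\psi\gtrsim M$. Thus
\begin{equation}\label{eq:convM}
T\gtrsim M+\frac M\gamma+\frac{\log M}{\gamma^2},
\end{equation}
and also $T\gtrsim M/\gamma^2$ for a nonadaptive scheme. This proves the theorem for $\epsilon>1/7$.

\subsection{Dependence on $\epsilon$}
Let $\epsilon\le1/7$ and $\varrho=7\epsilon$. We use an Assouad-type argument. Let the $\omega_n$ be independent uniform $K$th roots of unity. Set $a_n=\beta\omega_n$ on $d_1=\lceil d/2\rceil$ strong indices, and $a_n=\varrho\beta\omega_n$ on the $d_2=d-d_1$ weak indices. Choose $\beta$ so that $s^\star=\beta^2(d_1+\varrho d_2)^2=\gamma d$. Then $\beta^2\le4\gamma/d$.

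Let $g$ be the contribution of the strong indices to $\hat\bx^\sH\ba$. For a weak index $n$, put $\varphi_n=\operatorname{Re}(\bar g\,\bar{\hat x}_n\omega_n)/(\beta d_1)\in[-1,1]$. Expanding the square gives
\[
s^\star-s(\hat\bx)\ge2\varrho\beta^2d_1\sum_{n\text{ weak}}(1-\varphi_n).
\]
If every $\E\varphi_n\le1/2$, the expected loss would be at least $\varrho\beta^2d_1d_2\ge\varrho s^\star/6>\epsilon s^\star$. Hence $\E\varphi_n>1/2$ for some $n$.

Compare the joint law of $\bm\omega$ and the data with the law obtained when the samples are generated with $a_n$ replaced by $0$. Under the latter, $\omega_n$ is independent of everything else, so $\varphi_n$ has mean zero. By Pinsker's inequality, the divergence between the two laws exceeds $1/8$. Let $s_t$ and $s'_t$ be the SNRs of sample $t$ under the two channels. The chain rule and Lemma~\ref{lem:kl} give
\[
\frac18<\varrho^2\beta^2\sum_{t=1}^T\E\min\big\{1,(\sqrt{s_t}+\sqrt{s'_t})^2\big\}.
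\]
We always have $s_t,s'_t\le\gamma d$. For a nonadaptive scheme, also $\E s_t,\E s'_t\le d\beta^2\le4\gamma$. Therefore
\[
\Ta\gtrsim\frac d{\gamma\epsilon^2}\Big(1+\frac1{\gamma d}\Big),\qquad
\Tn\gtrsim\frac d{\gamma\epsilon^2}\Big(1+\frac1\gamma\Big).
\]
Together with \eqref{eq:convM}, this proves the theorem.

\section{Proof of Proposition~\ref{prop:lpf}}
\label{app:lpf}

For a Hermitian matrix $\De$, let $\bD$ be its diagonal part and $\bR=\De-\bD$. Define
\begin{align*}
\|\De\|_{\mathcal C}&=\frac1m\sum_{t=1}^m|\bx_t^\sH\De\bx_t|,\\
\tn\De&=\max\big\{|\tr\De|,\,\|\bR\|_F,\,\|\bR\bu\|,\,|\bu^\sH\bR\bu|\big\}.
\end{align*}

\begin{lemma}\label{lem:code}
If $C_1$ is large enough, then with probability at least $1-e^{-d}$ the following hold for all Hermitian $\De$ and all $\delta\ge0$.
\begin{enumerate}
\item[(a)] $\|\De\|_{\mathcal C}\le2\|\bW\De\bW\|_*$.
\item[(b)] If $\De$ has at most two negative eigenvalues and $\|\bD\|_F\le9\tn\De+4\delta$, then
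$\tn\De+\|\bW\De\bW\|_*\lesssim\|\De\|_{\mathcal C}+\delta$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\bx$ be a random word. We first show that
\begin{equation}\label{eq:mean}
\tn\De\lesssim\E|\bx^\sH\De\bx|\le\|\bW\De\bW\|_* .
\end{equation}
The upper bound follows from $\E[\bx\bx^\sH]\preceq\bW^2$. For the lower bound, condition on the type of the word. Then $\bx=\alpha\bu+\bm w$ with $\alpha\in\{0,\frac12\}$, where the $w_n$ are independent, centered, and bounded by $2$. Since $K\ge3$, we have $\E[(\operatorname{Re}\zeta w_n)^2]\ge|\zeta|^2/4$ for all $\zeta\in\mathbb C$. The three terms of
\[
\bx^\sH\De\bx=(\tr\De+\alpha^2\bu^\sH\bR\bu)+2\alpha\operatorname{Re}(\bm w^\sH\bR\bu)+\bm w^\sH\bR\bm w
\]
are orthogonal in $L^2$. The last two have $L^2$ norms $\gtrsim\alpha\|\bR\bu\|$ and $\gtrsim\|\bR\|_F$. Their $L^4$ norms obey the reverse bounds, by Khintchine's inequality and decoupling \cite[Chs.~2, 6]{vershynin}. By H\"older's inequality, the $L^1$ and $L^2$ norms of $\bx^\sH\De\bx$ are then comparable. Using both values of $\alpha$ proves \eqref{eq:mean}.

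Next let $\bz_t=\bW^{-1}\bx_t$. By Hoeffding's inequality, $\bv^\sH\bz_t$ is sub-Gaussian with an absolute constant for every unit vector $\bv$. Let
\[
\Xi=\sup_{\|\bW\De\bW\|_*\le1}\big|\|\De\|_{\mathcal C}-\E|\bx^\sH\De\bx|\big| .
\]
With independent signs $\varsigma_t$, symmetrization and contraction \cite[Lemma~6.3, Theorem~4.12]{lt} give
\[
\E e^{\kappa m\Xi}\le\E\exp\Big(4\kappa\Big\|\sum_t\varsigma_t\bz_t\bz_t^\sH\Big\|_{\mathrm{op}}\Big).
\]
The operator norm is at most twice the maximum of $|\sum_t\varsigma_t|\bv^\sH\bz_t|^2|$ over a $\frac14$-net of $9^{2d}$ unit vectors. The summands are centered and subexponential. So the right-hand side is at most $2\cdot81^de^{C\kappa^2m}$ for all small $\kappa>0$. For any fixed $\vartheta\in(0,1)$, Markov's inequality now gives $\Xi\le\vartheta$ with probability at least $1-e^{-d}$, provided $C_1$ is large. With \eqref{eq:mean}, this gives (a) and
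\begin{equation}\label{eq:rip}
\tn\De\lesssim\|\De\|_{\mathcal C}+\vartheta\|\bW\De\bW\|_* .
\end{equation}

Finally, under the hypotheses of (b), $\bW\De\bW$ also has at most two negative eigenvalues. Hence $\|\bW\De\bW\|_*\le\tr(\bW\De\bW)+4\|\bW\De\bW\|_F$. Moreover,
\begin{align*}
\tr(\bW\De\bW)&=\tr\De+\bu^\sH\De\bu,\\
\|\bW\De\bW\|_F^2&=\|\De\|_F^2+2\|\De\bu\|^2+|\bu^\sH\De\bu|^2 .
\end{align*}
Since $\|\bD\bu\|\le\|\bD\|_F$ and $|\bu^\sH\bD\bu|\le|\tr\De|$, it follows that $\|\bW\De\bW\|_*\lesssim\tn\De+\delta$. Substituting this in \eqref{eq:rip} and fixing a small absolute $\vartheta$ proves (b).
\end{IEEEproof}

Fix a codebook satisfying Lemma~\ref{lem:code}. Let $\bH=\ba\ba^\sH$, so that $\|\bW\bH\bW\|_*=\|\bW\ba\|^2=G^2$. Put
\[
\delta=L(\bH)+\tau\|\ba\|^2+r^{-1/2}.
\]
The estimate $\hat s_t$ has variance $(1+2s(\bx_t))/r$. By Jensen's inequality and (a), $\E L(\bH)\le\sqrt{(1+4G^2)/r}$. Thus
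\begin{equation}\label{eq:delta}
\E\delta\le2(1+G)/\sqrt r+\tau\|\ba\|^2 .
\end{equation}

\subsection{One Candidate Fits Well}
Let $i$ maximize $|a_i|$, and let $\rho$ be a grid point within $\tau$ of $|a_i|^2/\|\ba\|^2$. Let $\bA$ be the matrix computed for $(i,\rho)$, and let $\De=\bA-\bH$. Comparing with the feasible point $\bH$ gives $L(\bA)+|A_{ii}-\rho\tr\bA|\le\delta$. Hence
\[
\|\De\|_{\mathcal C}\le2\delta,\qquad|\Delta_{ii}|\le2\delta+\tn\De .
\]
For $k\ne i$, let $\bz$ have entries $z_k=1$ and $z_i=-\bar a_k/\bar a_i$, and zeros elsewhere. Then $\ba^\sH\bz=0$, so $\bz^\sH\De\bz=\bz^\sH\bA\bz\ge0$. As $|z_i|\le1$, this gives $\Delta_{kk}\ge-2\delta-3\tn\De$.

The least eigenvalue of $\De$ is therefore at least $-2\delta-4\tn\De$. Since $\De$ has at most one negative eigenvalue,
\[
\|\bD\|_F\le\|\De\|_*\le9\tn\De+4\delta .
\]
By (b), $\|\bW\De\bW\|_*\lesssim\delta$. Now $\bW\bb_{i\rho}\bb_{i\rho}^\sH\bW$ is a best rank-one approximation of $\bW\bA\bW$ in nuclear norm. So its distance from $\bW\bH\bW$ is at most $2\|\bW\De\bW\|_*$. By (a), $L(\bb_{i\rho}\bb_{i\rho}^\sH)\lesssim\delta$. The selected candidate thus has $L(\bb\bb^\sH)\lesssim\delta$.

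\subsection{A Good Fit Recovers All but Two Coordinates}
From now on let $\De=\bb\bb^\sH-\bH$, so $\|\De\|_{\mathcal C}\lesssim\delta$. Its eigenvalues are $\lambda_+\ge0$, $\lambda_-\le0$, and $d-2$ zeros. The Hoffman--Wielandt inequality \cite{hw} says that the sorted eigenvalues of $\De$ and $\bD$ differ by at most $\|\bR\|_F$ in Euclidean norm. Let $k\ne l$ index the largest and the smallest diagonal entries, and let $\mathcal J$ be the set of the other indices. Then
\[
\sum_{n\in\mathcal J}\Delta_{nn}^2\le\|\bR\|_F^2,\quad|\Delta_{kk}+\Delta_{ll}|\le|\tr\De|+2\|\bR\|_F .
\]

Form $\tilde\De$ from $\De$ by replacing $(\Delta_{kk},\Delta_{ll})$ with $(\Delta_{kk}+\Delta_{ll},0)$. This changes neither $\|\cdot\|_{\mathcal C}$ nor $\tn\cdot$. The matrix $\tilde\De$ has at most two negative eigenvalues, and its diagonal has norm at most $4\tn\De$. Hence (b) gives
\begin{equation}\label{eq:tilde}
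\tn\De+\|\bW\tilde\De\bW\|_*\lesssim\delta .
\end{equation}

Let $\chi=\sqrt d\,\delta/(SG)$, and suppose that $\chi\le1$. Then $\delta\le G^2$, because $S\le\sqrt d\,G$. Put $\nu=\|\bW\bb\|^2-G^2=\tr(\bW\De\bW)$. By \eqref{eq:tilde}, $|\nu|\lesssim\delta$, and so $\|\bb\|\le\|\bW\bb\|\lesssim G$. Rotate $\bb$ so that $\varrho=\ba^\sH\bW^2\bb\ge0$. Then
\[
\De\bW^2(\ba+\bb)=(G^2+\varrho)(\bb-\ba)+\nu\bb .
\]
The rows of $\De$ and $\tilde\De$ agree on $\mathcal J$, and $\bW\succeq\bm I$. By \eqref{eq:tilde}, the left-hand side restricted to $\mathcal J$ has norm $\lesssim\delta G$. Therefore $\bm p=(\bb-\ba)_{\mathcal J}$ satisfies $\|\bm p\|\lesssim\delta/G$, and thus $\|\bm p\|_1\lesssim\chi S$.

\subsection{The Loss in SNR}
At most $4d$ entries of $\bR$ lie outside $\mathcal J\times\mathcal J$. So, for every $\bx\in\mathcal X$,
\[
|\bx^\sH\bR\bx|\le2\sqrt d\,\|\bR\|_F+2S\|\bm p\|_1+\|\bm p\|_1^2\lesssim\chi S^2 ,
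\]
where we used $G\le\sqrt2S$. The output maximizes $|\bx^\sH\bb|^2=s(\bx)+\tr\De+\bx^\sH\bR\bx$. With \eqref{eq:basic}, this gives $s^\star-s(\hat\bx)\lesssim\chi s^\star$. The same bound is trivial when $\chi>1$. Taking expectations and using \eqref{eq:delta}, $S^2\ge s^\star$, and $\|\ba\|^2\le SG$ proves \eqref{eq:lpf}.

\section{Proof of Theorem~\ref{thm:ad}}
\label{app:ad}

The lower bound is Theorem~\ref{thm:conv}. For $\gamma>1$, the upper bound follows from Theorem~\ref{thm:na}. So let $\gamma\le1$ and run Algorithm~\ref{alg:elpf}. Each round uses $O(n_0)$ samples, because $B\le n_0$. The total is
\begin{equation}\label{eq:cost}
O\Big(d+\frac d{\gamma\epsilon^2}+\frac{\log d+\epsilon^{-2}}{\gamma^2}\Big).
\end{equation}
To verify \eqref{eq:goal}, consider one round and condition on its start. Write $s=s(\bu)$ and $s'=s(\bu')$, and define
\[
\ell=\max\{s,\gamma\},\quad V=\ell^{-1/2},\quad\ell_0=\min\{1,\gamma d\}/1501 .
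\]
Let $V'$ be the value of $V$ after the round. The reference is replaced when a statistic with mean $s'-2s$ and variance at most $5(1+2\max\{s,s'\})/n_0$ is positive.

\subsection{A Round Rarely Hurts}
We can have $V'>V$ only if $s>\gamma$, $s'<s$, and the reference is replaced. For such $s$ and $s'$, Chebyshev's inequality bounds the probability of replacement by $5(1+2s)/(n_0s^2)$. Since $V'\le\gamma^{-1/2}$, a large $C_0$ gives
\begin{equation}\label{eq:hurt}
\E[(V'-V)_+]\le\frac{5(1+2s)V}{n_0\gamma^{1/2}s^{3/2}}\le\frac{15V}{C_0}\le\frac V{400}.
\end{equation}

\subsection{A Round Often Helps}
Suppose that $\ell\le\ell_0$. We consider four events, each conditional on the preceding ones.

First, $|\hat s-s|\le\ell/2$ with probability at least $1-12/C_0\ge1/2$. In that case neither cap on $B$ is active, and $500\ell/\gamma\le B\le1501\ell/\gamma$.

Second, by Lemma~\ref{lem:group}, $s^\star_B\ge\gamma B/60\ge8\ell$ with probability at least $1/12$.

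Third, the grouped problem now has $G^2\ge s^\star_B/(2B)+s\ge\ell/120$. Also $1/r\le B/n_0\lesssim\ell\gamma/C_0$. By \eqref{eq:lpf}, its expected relative loss is
\[
\lesssim\frac1{\sqrt{\ell\gamma r}}+\frac1{\sqrt{C_0}}\lesssim\frac1{\sqrt{C_0}},
\]
which is at most $1/4$ for large $C_0$. By Markov's inequality, $s'\ge s^\star_B/2\ge4\ell$ with probability at least $1/2$.

Fourth, the test statistic now has mean at least $s'/2$. So the reference is replaced with probability at least $1-20(1+2s')/(n_0s'^2)\ge1-60/C_0\ge1/2$.

Altogether, $V'\le V/2$ with probability at least $1/96$.

\subsection{The Final Stage}
Combining this with \eqref{eq:hurt}, and using $V<\ell_0^{-1/2}$ when $\ell>\ell_0$, we obtain in all cases
\[
\E V'\le\Big(1-\frac1{400}\Big)V+\frac{\ell_0^{-1/2}}{200}.
\]
After $\lceil200\log d\rceil$ rounds, $\E V\le(\gamma d)^{-1/2}+2\ell_0^{-1/2}\le3\ell_0^{-1/2}$. The last call of LPF has $1/G\le V$, since $\|\ba\|^2\ge\gamma$. By \eqref{eq:lpf}, its expected relative loss is
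\[
\lesssim\frac{1+(\gamma d)^{-1/2}}{\sqrt{\gamma r}}+\frac\epsilon{\sqrt{C_0}}\lesssim\frac\epsilon{\sqrt{C_0}} .
\]
So \eqref{eq:goal} holds for large $C_0$.

If $M>d/1440$, then \eqref{eq:cost} has the order claimed in \eqref{eq:ad}. Otherwise, group with $B=\lceil1440M\rceil$ exactly as in the proof of Theorem~\ref{thm:na}. The cost is then $O(M+M/\gamma+\gamma^{-2}\log M)$.

\section{Proof of Theorem~\ref{thm:bin}}
\label{app:bin}

\subsection{Upper Bound}
We use the small-ball method \cite{km}. For $\ba,\bb\in\mathbb C^d$, let $\De=\operatorname{Re}(\bb\bb^\sH-\ba\ba^\sH)$, with off-diagonal part $\bR$. For $\bx\in\{\pm1\}^d$, put
\[
Q(\bx)=|\bx^\sH\bb|^2-|\bx^\sH\ba|^2=\tr\De+\bx^{\mathsf T}\bR\bx .
\]
For uniform $\bx$, we have $\E Q^2\ge2\|\bR\|_F^2$. Bonami's lemma \cite[Ch.~9]{odonnell} gives $\E Q^4\le81(\E Q^2)^2$. By the Paley--Zygmund inequality, $Q^2\ge\|\bR\|_F^2/2$ with probability at least $1/144$.

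The sets $\{\bx:Q(\bx)^2\ge z\}$ are defined by one polynomial inequality of degree four in $4d+1$ real parameters. They therefore have VC dimension $O(d)$ \cite[Theorem~2.2]{gj}. For such a class, the expected uniform deviation of empirical frequencies from $m$ draws is $O(\sqrt{d/m})$ \cite[Sec.~8.3]{vershynin}. Hence there is a codebook of $m=O(d)$ words with $\|\bR\|_F\lesssim\|\De\|_{\mathcal C}$ for all $\ba$ and $\bb$.

Sample each word $r$ times. Choose $\bb$ to minimize $L(\bb\bb^\sH)$ to within $r^{-1/2}$, and output a maximizer of $|\bx^\sH\bb|$. Then $\|\De\|_{\mathcal C}\le2L(\ba\ba^\sH)+r^{-1/2}$, whose mean is at most $3\sqrt{(1+2s^\star)/r}$. The loss in SNR is at most $2d\|\bR\|_F$, so
\[
1-\frac{\E[s(\hat\bx)]}{s^\star}\lesssim\frac{d\sqrt{1+2s^\star}}{s^\star\sqrt r}\lesssim\frac{\gamma^{-1}+\sqrt{d/\gamma}}{\sqrt r}.
\]
Thus $O(d+(d^2/\gamma+d/\gamma^2)/\epsilon^2)$ samples suffice. Grouping as in the proof of Theorem~\ref{thm:na} replaces $d$ by $M$.

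\subsection{Lower Bound}
By Theorem~\ref{thm:conv}, it remains to show that $T\gtrsim M^2/(\gamma\epsilon^2)$ when $M\ge8$. Let $a_0=\sqrt{s_0}$ and $a_n=j\beta\omega_n$ for $n\ge1$, where the $\omega_n$ are independent uniform signs and
\[
s_0=\frac{\eta\gamma d}{2-\eta},\qquad\beta^2N^2=\frac{2\epsilon\gamma d}{2-\eta}.
\]
Then $s^\star=\gamma d$, $s_0\ge\gamma M/2$, and $\beta^2N\le4\epsilon\gamma$. Moreover, $s(\bx)=s_0+\beta^2NU(\bx)$ with $U(\bx)=(\sum_{n\ge1}x_n\omega_n)^2/N$. The requirement \eqref{eq:goal} gives $\E U(\hat\bx)\ge\eta N/2\ge M/4$.

For fixed $\bx$, we have $\E e^{U(\bx)/4}\le\sqrt2$ and $\E U(\bx)^2\le3$. Let $I$ be the mutual information between $\bm\omega$ and the data. The Donsker--Varadhan inequality gives $\E U(\hat\bx)\le4I+2\log2$, so $I\ge M/64$. On the other hand, Lemma~\ref{lem:kl} shows that a nonadaptive scheme has
\[
I\le\sum_{t=1}^T\frac{\E[(s(\bx_t)-s_0)^2]}{4s_0}\le\frac{3T\beta^4N^2}{4s_0}\le\frac{24\epsilon^2\gamma T}M .
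\]
Comparing the two bounds on $I$ proves the claim.

\end{document}
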